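# Global Stability and a Sharp Actuation Band for Chaplygin Beanies Coupled to a Platform

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*Agents that share a movable substrate exchange energy through it, so a group need not settle as a solitary agent does. We study any number of passively compliant Chaplygin beanies, not necessarily identical, atop a freely translating platform. We prove that every motion, at any total momentum, converges to uniform translation of each vehicle once the platform's mass exceeds an explicit energy-dependent threshold. Some such hypothesis is necessary, since two vehicles on a light platform can spin forever. We then turn to one vehicle on a periodically actuated platform and prove that its forward speed can tend to infinity exactly when the actuation frequency lies strictly between the rotor's natural frequency and the vehicle's free modal frequency. The speed then grows as the cube root of time, with an explicit coefficient, and the heading converges. For small amplitudes this happens from every initial condition.*

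## 1 INTRODUCTION

A fish in a school or a cell on a soft gel cannot move without disturbing the medium on which its neighbors rely. Two questions follow for any such group. Does it settle into steady locomotion when left alone? And which motions of the medium will propel an agent that does no work of its own?

The Chaplygin beanie, a Chaplygin sleigh carrying a rotor, offers a simple setting for both questions. Buchanan, Travers, Choset and Kelly [1] studied a beanie with a spring-coupled rotor atop a translating platform. Their main result is that a *single* vehicle, at *zero* total momentum, approaches straight-line motion. They also observed in simulation that an actuated platform drives the vehicle steadily within a particular band of frequencies, and they left the proof open.

We first extend the stability result to arbitrarily many different vehicles and all momenta, for a sufficiently heavy platform (Theorem 1). For one vehicle, no mass condition is needed. For vehicles with matching frequencies, we determine which moving formations are stable on a platform of any mass (Theorem 2). We also show that global convergence is false without a mass condition (Theorem 3).

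We then assume control of the platform. We prove that the observed band is exactly the band in which sustained forward acceleration is possible, at every amplitude (Theorem 4). At small amplitude, this acceleration occurs from every state (Theorem 5).

## 2 Prior Work

The Chaplygin beanie was introduced in [2], and a sleigh with an elastic internal rotor was studied in [3]. Kelly et al. [4] demonstrated that two passive beanies sharing a platform can attain a common heading. The single-vehicle analysis of [1], presented again in [5], combines the monotonicity of forward momentum with the eigenvalues obtained by freezing that momentum. This monotonicity is lost when a second vehicle is added. Platform coupling has since been studied for two-link wheeled robots [6]. We know of no earlier convergence theorem for several beanies, and no earlier proof of the frequency band.

The closest result on acceleration is due to Bizyaev, Borisov, Kozlov and Mamaev [7], who proved a $t^{1/3}$ law for a sleigh whose rotor motion is prescribed. Their forward speed is monotone, and no frequency is selected. Here the rotor is passive and the thrust has no fixed sign.

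Several of our tools are standard. These are position–momentum cross terms in Lyapunov functions [8], the Lyapunov–Malkin argument for families of equilibria [9], the construction of periodic orbits by reversibility [10], and averaging. It is also well known that an internal resonator can produce negative effective inertia [11].

## 3 Equations of Motion

We begin with the entirely passive system of $N$ vehicles on an unbounded platform of mass $M$, which translates without rotating.

### 3.1 Modeling and Nonholonomic Reduction

Vehicle $i$ has mass $m_i$, body inertia $C_i$, rotor inertia $B_i$, spring stiffness $k_i$, and a wheel a distance $a_i$ behind its center of mass. All parameters are positive. Its heading is $\theta_i$ and its spring deflection is $\phi_i\in\mathbb R$. Write

$$\omega_i=\dot\theta_i,\qquad \eta_i=\dot\theta_i+\dot\phi_i,\qquad \theta_{ij}=\theta_i-\theta_j,$$

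and let $e_i=(\cos\theta_i,\sin\theta_i)$ and $n_i=(-\sin\theta_i,\cos\theta_i)$. With $v_i$ and $V$ the laboratory velocities of the vehicle and the platform, the Lagrangian is

$$L=\tfrac12M|V|^2+\tfrac12\sum_i\left(m_i|v_i|^2+C_i\omega_i^2+B_i\eta_i^2-k_i\phi_i^2\right).\tag{1}$$

The no-slip constraint is

$$v_i-V=s_ie_i+a_i\omega_in_i,\tag{2}$$

where $s_i$ is the forward speed relative to the platform. For $N=1$ this is the model of [1]. The Lagrange–d'Alembert equations, with constraint forces $\lambda_in_i$, are

$$m_i\dot v_i=\lambda_in_i,\quad M\dot V=-\sum_j\lambda_jn_j,\quad C_i\dot\omega_i=k_i\phi_i-a_i\lambda_i,\quad B_i\dot\eta_i=-k_i\phi_i.\tag{3}$$

Differentiating (2) gives

$$\dot s_i=a_i\omega_i^2+\frac1M\sum_j\lambda_j\sin\theta_{ij},\qquad a_i\dot\omega_i+s_i\omega_i=(G\lambda)_i,\tag{4}$$

where $G_{ij}=\delta_{ij}/m_i+(n_i\cdot n_j)/M$.

Let bold letters denote diagonal matrices, so that $\mathbf a=\operatorname{diag}(a_i)$. Since $G\ge\mathbf m^{-1}$, its inverse $H$ satisfies $0<H\le\mathbf m$. With $P=\mathbf C+\mathbf aH\mathbf a$, eliminating $\lambda$ yields

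$$P\dot\omega=\mathbf k\phi-\mathbf aH\mathbf s\,\omega,\qquad \mathbf B\dot\eta=-\mathbf k\phi,\qquad \dot\phi=\eta-\omega.\tag{5}$$

Equations (4) and (5) close on $(\theta,s,X)$, where $X=(\omega,\eta,\phi)$. The total momentum does not appear, so all its level sets have the same reduced dynamics.

Let $E$ be the conserved energy in the center-of-mass frame. It bounds $s$ and $X$, so solutions exist for all time and $\dot X$ is bounded. We call a state with $X=0$ a *formation*. Every formation is an equilibrium of the reduced system.

Three identities will replace the monotonicity used in [1]. First, set $\ell_i=(C_i\omega_i+B_i\eta_i)/a_i$ and $p_i=m_iv_i+\ell_in_i$. By (3),

$$\dot\ell_i=-\lambda_i,\qquad \dot p_i=-\ell_i\omega_ie_i.\tag{6}$$

Second, the function $F=\sum_is_i+M^{-1}\sum_{i,j}\ell_j\sin\theta_{ij}$ has a derivative free of constraint forces:

$$\dot F=\sum_ia_i\omega_i^2-\frac1M\sum_{i<j}(\ell_i-\ell_j)(\omega_i-\omega_j)\cos\theta_{ij}.\tag{7}$$

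Third, set $Z=\phi^T(\mathbf B\eta+2P\omega)$ and $Q=\dot P-\mathbf aH\mathbf s$. By (5),

$$\dot Z=\eta^T\mathbf B\eta+\phi^T\mathbf k\phi+\eta^T(2P-\mathbf B)\omega-2\omega^TP\omega+2\phi^TQ\omega.\tag{8}$$

### 3.2 Stability

Overlines and underlines denote maxima and minima over the vehicles. Define $\Gamma=\overline B+\overline C+\overline m\,\overline a^2$ and

$$R=\left(\frac{8\Gamma^2}{\underline B^2}+\frac{32\,\overline m^2\,\overline a^4E}{\underline m\,\underline a^2\,\underline B\,\underline k}\right)^{1/2},\qquad M_*=\frac{N(\overline C+\overline BR)}{\underline a^2}.\tag{9}$$

For vehicles with unit parameters, $M_*=N(1+\sqrt{72+32E})$.

**Theorem 1.** *Suppose that $N=1$ or $M>M_*$. Then $X\to0$, and $V$, every $v_i$ and every $s_i$ converge as $t\to\infty$. The heading $\theta_i$ converges whenever $\lim s_i\ne0$. In particular, all rotational and elastic energy is converted into translation.*

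*Proof.* Assume first that $M>M_*$. Then $M\ge2N\overline m$ by (9). In the center-of-mass frame, (2) gives

$$\underline m\left(|s|^2+\underline a^2|\omega|^2\right)\le\sum_im_i|v_i-V|^2\le2\sum_im_i|v_i|^2+2M|V|^2\le4E.$$

We use twice the inequality $\sum_{i<j}(x_i-x_j)^2\le N|x|^2$. It first gives $\|\dot G\|\le\sqrt{2N}\,|\omega|/M\le|\omega|/\overline m$. Since $\dot H=-H\dot GH$,

$$\|Q\|^2\le\overline m^2\,\overline a^2\left(\overline a|\omega|+|s|\right)^2\le q^2:=\frac{8\,\overline m^2\,\overline a^4E}{\underline m\,\underline a^2}.$$

Also $\|P\|\le\Gamma\le\Gamma^2/\underline B$ and $\|2P-\mathbf B\|\le2\Gamma$. Young's inequality applied to (8) therefore gives

$$\begin{aligned}\dot Z&\ge\tfrac12\underline B|\eta|^2+\tfrac12\underline k|\phi|^2-\left(\frac{4\Gamma^2}{\underline B}+\frac{2q^2}{\underline k}\right)|\omega|^2\\&=\tfrac12\underline B\left(|\eta|^2-R^2|\omega|^2\right)+\tfrac12\underline k|\phi|^2.\end{aligned}\tag{10}$$

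Next, the sum over pairs in (7) is at most $N|\ell||\omega|$ in absolute value. We have $|\ell|\le(\overline C|\omega|+\overline B|\eta|)/\underline a$ and

$$|\eta||\omega|\le R|\omega|^2+\frac{|\eta|^2-R^2|\omega|^2}{2R}.$$

Hence

$$\dot F\ge\underline a\left(1-\frac{M_*}M\right)|\omega|^2-\frac{N\overline B}{2M\underline aR}\left(|\eta|^2-R^2|\omega|^2\right).$$

Adding a multiple of (10) cancels the last term:

$$\frac d{dt}\left(F+\frac{N\overline B}{M\underline a\,\underline BR}\,Z\right)\ge\underline a\left(1-\frac{M_*}M\right)|\omega|^2.$$

Because $F$ and $Z$ are bounded, $\omega\in L^2(0,\infty)$. Integrating (10) then gives $\eta,\phi\in L^2(0,\infty)$.

If $N=1$, the same conclusions hold for any $M$. Indeed, (7) reads $\dot F=a\omega^2$, and (10) holds with some finite $R$ because $Q$ is bounded.

In either case $X\in L^2$ and $\dot X$ is bounded, so $X\to0$. By (6), $\dot p_i$ is integrable. Thus $p_i$ converges, and so does $v_i$. Conservation of momentum gives convergence of $V$, and (2) gives convergence of $s_ie_i$. Since $s_i$ is continuous and $|s_i|$ converges, $s_i$ converges. If its limit is nonzero, $e_i$ and hence $\theta_i$ converge. ∎

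We next ask which formations attract nearby motions. Following [1], associate with each vehicle the frequencies

$$\omega_{nat}=\sqrt{k/B},\qquad\omega_{mod}=\sqrt{k(B+C)/(BC)}.$$

We call the vehicles *matched* if they all share these two frequencies. Identical vehicles are matched.

**Theorem 2.** *Let $M>0$ be arbitrary. A formation with some $s_i<0$ is unstable. For matched vehicles, every formation with all $s_i>0$ is Lyapunov stable, whatever the headings, and nearby motions converge exponentially to nearby formations.*

*Proof.* Equation (5) has the form $\dot X=\mathcal A(\theta,s)X$, and locally $|\dot\theta|+|\dot s|\le c|X|$ for a constant $c$. At a formation, the eigenvalues of $\mathcal A$ are eigenvalues of the full linearization.

By (3) and (4), a number $\zeta>0$ is an eigenvalue of $\mathcal A$ whenever the symmetric matrix

$$G+\operatorname{diag}\left(\frac{a_i(a_i\zeta+s_i)}{\zeta\,[\,C_i+B_ik_i/(k_i+B_i\zeta^2)\,]}\right)$$

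is singular, with $\lambda$ a null vector. This matrix is positive definite for large $\zeta$. If $s_i<0$, its $i$th diagonal entry tends to $-\infty$ as $\zeta\downarrow0$. It is therefore singular for some $\zeta>0$, which proves instability.

Now let the vehicles be matched and all $s_i>0$. Suppose $\mathcal A$ has an eigenvalue with $\operatorname{Re}\zeta\ge0$. Its eigenvector satisfies

$$(G\lambda)_i=(a_i\zeta+s_i)\omega_i,\qquad a_i(\zeta^2+\omega_{nat}^2)\lambda_i=-C_i\zeta(\zeta^2+\omega_{mod}^2)\omega_i.$$

If $\lambda=0$, then $\omega=0$, and (3) and (5) force $\phi=\eta=0$. So $\lambda\ne0$. Eliminating $\omega$ and pairing with the complex conjugate of $\lambda$ gives

$$d_0\,\zeta(\zeta^2+\omega_{mod}^2)+(d_1\zeta+d_2)(\zeta^2+\omega_{nat}^2)=0,$$

where $d_0=\lambda^*G\lambda$, $d_1=\sum_i a_i^2|\lambda_i|^2/C_i$ and $d_2=\sum_i a_is_i|\lambda_i|^2/C_i$ are positive. This cubic has positive coefficients, and its Routh–Hurwitz determinant is $d_0d_2(\omega_{mod}^2-\omega_{nat}^2)>0$. Thus $\operatorname{Re}\zeta<0$, a contradiction.

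A strict quadratic Lyapunov function for $\mathcal A$ remains one for nearby $(\theta,s)$. While $(\theta,s)$ stays in that neighborhood, $X$ decays exponentially and $(\theta,s)$ moves a total distance $O(|X(0)|)$. Motions starting close enough therefore never leave it, and they converge exponentially. ∎

Passive coupling thus does not force matched vehicles to align. The common heading seen in [4] is one possible outcome, but an open set of motions ends arbitrarily near any prescribed pattern of headings.

For $N=1$ we have $\dot s\ge0$. Unless $X(0)=0$, energy conservation also gives $|\lim s|>|s(0)|$, so the limit is positive. Every such motion, at any total momentum, therefore converges exponentially to forward translation at relative speed $\sqrt{2E(m+M)/(mM)}$.

### 3.3 Persistent Spinning

The unconditional convergence of one vehicle does not extend to two.

**Theorem 3.** *Fix $B,C,k$ and $\mu_0>0$. There is $\varepsilon_0>0$ such that, whenever $M\le\mu_0m$ and $Ma^2<\varepsilon_0^2$, two identical vehicles admit a motion in which $(\theta_{12},s,X)$ is periodic and $\omega_1,\omega_2>0$ for all time.*

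*Proof.* Write $\mu=M/m$, $\varepsilon=a\sqrt M$, $\nu=\omega_{mod}$ and $\beta=\theta_{12}/2$. For any pair of variables, put $x_\pm=(x_1\pm x_2)/2$. Let

$$g_\pm=\mu+1\pm\cos2\beta,\qquad W=4\nu\sqrt{(\mu+\tfrac32)(\mu+\tfrac12)/3}.$$

Introduce scaled variables by

$$s_\pm=\frac{az_\pm}\varepsilon,\qquad\lambda_\pm=\frac{\varepsilon f_\pm}a,\qquad\phi_\pm=\varepsilon\varphi_\pm,\qquad\beta=\frac\pi6+\varepsilon\chi,$$

$$a\ell_+=(B+C)W+\varepsilon l_+,\qquad a\ell_-=\varepsilon l_-.$$

Then $\omega_-=\varepsilon\dot\chi$ and $\omega_+=W+\varepsilon(l_+-B\dot\varphi_+)/(B+C)$. Equations (3) and (4) become

$$\begin{gathered}(g_\pm+\varepsilon^2/C)f_\pm=z_\pm\omega_++z_\mp\omega_-+\varepsilon^2k\varphi_\pm/C,\\ \dot z_+=\varepsilon(\omega_+^2+\omega_-^2)-f_-\sin2\beta,\qquad\dot z_-=2\varepsilon\omega_+\omega_-+f_+\sin2\beta,\\ \dot l_\pm=-f_\pm,\qquad\ddot\varphi_\pm=-\nu^2\varphi_\pm+f_\pm/C,\qquad\dot\chi=\frac{l_--B\dot\varphi_-}{B+C}.\end{gathered}\tag{11}$$

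This system is smooth in $(\varepsilon,\mu)$ near $\{0\}\times[0,\mu_0]$. It is invariant under time reversal combined with a change of sign of $(z_+,l_-,\varphi_+,\dot\varphi_-)$. A solution on which these four variables vanish at times $0$ and $T$ is symmetric about both times, and hence $2T$-periodic.

Start with these four variables, together with $\chi$ and $l_+$, equal to zero. By (11),

$$(z_+-l_-\sin2\beta)\big|_{t=T}=\varepsilon\,\Xi,\qquad\Xi=\int_0^T\left(\omega_+^2+\omega_-^2-2l_-\dot\chi\cos2\beta\right)dt.$$

It therefore suffices to solve

$$\big(l_-(T),\ \dot\varphi_-(T),\ \varphi_+(T),\ \Xi\big)=0.\tag{12}$$

At $\varepsilon=0$ we have $f_\pm=Wz_\pm/g_\pm$, and our choice of $W$ makes $z_\pm$ oscillate at frequency $2\nu$. The solutions are

$$f_-=\rho\cos2\nu t,\qquad f_+=-\rho\sqrt{g_-/g_+}\,\sin2\nu t,\qquad l_-=-\frac\rho{2\nu}\sin2\nu t,$$

$$\varphi_-=-\frac{f_-}{3C\nu^2}+\rho_1\cos\nu t,\qquad\varphi_+=-\frac{f_+}{3C\nu^2}+\rho_2\sin\nu t.$$

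Here $(\rho,\rho_1,\rho_2)$ are linear coordinates on the free initial data $(z_-,\varphi_-,\dot\varphi_+)$. We keep the same coordinates when $\varepsilon\ne0$.

Take $\rho_1=\rho_2=0$ and $T=T_0=\pi/(2\nu)$. The first three entries of (12) vanish for every $\rho$. Moreover $\dot\chi=l_-/I_*$, where $I_*=3C(B+C)/(4B+3C)$, so

$$\Xi=T_0\left(W^2-\frac{\rho^2}{8\nu^2I_*}\right).$$

This vanishes at $\rho_*=\nu W\sqrt{8I_*}$. There the Jacobian of (12) with respect to $(T,\rho_1,\rho_2,\rho)$ is lower triangular, with nonzero diagonal entries

$$\rho_*,\qquad-\nu,\qquad1,\qquad-\frac{T_0\rho_*}{4\nu^2I_*}.$$

The implicit function theorem and the compactness of $[0,\mu_0]$ give a solution of (12) for all small $\varepsilon$, uniformly in $\mu$. Along it, $\omega_{1,2}=W+O(\varepsilon)>0$. ∎

At a fixed mass ratio $\mu$, these motions have bounded energy as $\varepsilon\to0$, because $ms_\pm^2=z_\pm^2/\mu$. At bounded energy and fixed $\mu\ge6$, on the other hand, (9) gives $M>M_*$ for the pair once $Ma^2$ is large. The mass ratio alone therefore cannot guarantee convergence, and any valid threshold must depend on the wheel offset, as (9) does.

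## 4 Exogenous Control

We now consider one passive vehicle and drop the subscripts. As in [1], the platform is displaced across the vehicle's current heading, so that its position is $y(t)n$ with $y=A\sin\Omega t$ and $A,\Omega>0$.

### 4.1 Frequency Response Analysis

Let $w=\dot y$, and let $u=v\cdot e$ be the forward speed in the laboratory frame. The speed relative to the platform is $s=u+y\omega$. The constraint gives $v=ue+(a\omega+w)n$. Writing now $P=C+ma^2$ and $h=u\omega+\dot w$, the vehicle's equations in (3) become

$$\dot u=a\omega^2+w\omega,\qquad P\dot\omega=k\phi-mah,\qquad B\dot\eta=-k\phi,\qquad\dot\phi=\eta-\omega.\tag{13}$$

For $\Omega\ne\omega_{nat}$, define

$$I=C\,\frac{\omega_{mod}^2-\Omega^2}{\omega_{nat}^2-\Omega^2},\qquad\delta=-\frac I{ma},\qquad\kappa=\tfrac32\,\delta A^2\Omega^4.\tag{14}$$

The quantity $I$ is the effective inertia of the body and rotor under a torque of frequency $\Omega$. It is negative exactly when $\omega_{nat}<\Omega<\omega_{mod}$.

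**Theorem 4.** *Let $A>0$ be arbitrary.*

*(a) System (13) has a solution with $u\to+\infty$ if and only if $\omega_{nat}<\Omega<\omega_{mod}$. In that case, for each $r>0$, every solution with $|X(0)|\le r$ and $u(0)$ sufficiently large has this property.*

*(b) Along every such solution, $u^3/t\to\kappa$, $X\to0$, and the heading converges.*

We first collect the identities needed for the proof. Below, $c$ denotes a positive constant that may change from line to line. Set

$$\mathcal E=\tfrac12(P\omega^2+B\eta^2+k\phi^2),\qquad D_0=u^2+2\mathcal E/m,\qquad Z=\phi(B\eta+2P\omega).$$

Differentiating as in (8) and using Young's inequality,

$$\dot{\mathcal E}=-ma\omega h,\qquad\dot D_0=2\omega(uw-a\dot w),\qquad\dot Z\ge\mathcal E-c(\omega^2+h^2).\tag{15}$$

In particular $|\dot D_0|\le c(1+D_0)$, so solutions exist for all time.

For $\Omega\ne\omega_{nat}$, put $\alpha=I-C=kB/(k-B\Omega^2)$. For any $\psi(t)$ with $\ddot\psi=-\Omega^2\psi$, define

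$$Y[\psi]=\frac{(P\omega+\alpha\eta)\psi-\alpha\phi\dot\psi}{ma}.$$

The terms in $\eta$ and $\phi$ cancel in its derivative, leaving $\dot Y[\psi]=-h\psi+(a-\delta)\omega\dot\psi$. Hence $Y_1=Y[w]+w^2/2$ and $Y_2=-Y[\dot w]$ satisfy

$$\dot Y_1=-u\omega w+(a-\delta)\omega\dot w,\qquad\dot Y_2=h\dot w+(a-\delta)\Omega^2\omega w.\tag{16}$$

The corrected energy $K=D_0+2Y_1$ then obeys

$$\dot K=-2\delta\,\omega\dot w.\tag{17}$$

*Proof of Theorem 4.*

**Step 1: $X$ stays bounded while $u$ is large.** Choose $\sigma>0$ with $\sigma|Z|\le\mathcal E/2$. For $u\ge1$, the function $\mathcal V=\mathcal E+(\mathcal E-\sigma Z)/u$ lies between $\mathcal E$ and $\frac52\mathcal E$. From (13) and (15),

$$\dot u\ge-c,\qquad\dot{\mathcal E}\le-\tfrac12mau\omega^2+c/u,\qquad\dot Z\ge\mathcal E-c(u^2\omega^2+1).$$

Therefore

$$\dot{\mathcal V}\le-\left(\tfrac12ma-c\sigma\right)u\omega^2+\frac{c-\sigma\mathcal E}u+\frac{c\,\mathcal E}{u^2}.$$

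Taking $\sigma$ small and then $u_0$ large gives $\dot{\mathcal V}\le(c-\sigma\mathcal V/5)/u$ for $u\ge u_0$. So if $|X(t_0)|\le r$ and $u\ge u_0$ on $[t_0,t]$, then $|X|\le c_r$ on that interval. Here $c_r$ depends on $r$ but not on the interval.

**Step 2: a growth estimate.** Let $\Omega\ne\omega_{nat}$. Suppose $|X(t_0)|\le r$ and $u\ge U$ on $[t_0,t]$, with $U$ large in terms of $r$. By Step 1, $P\dot\omega=-mau\omega+O(1)$. Variation of constants gives

$$\int_{t_0}^t|\omega|\,dt'\le c_r\,\frac{1+t-t_0}U.$$

Also $K=u^2+O(1)$, so $\sqrt K=u+O(1)$. By (16) and (17),

$$\frac d{dt}K^{3/2}=-3\delta u\omega\dot w+O(|\omega|)=3\delta\left(\dot w^2-\dot Y_2\right)+O(|\omega|).$$

Since $Y_2$ is bounded and $\dot w^2$ has mean $A^2\Omega^4/2$,

$$\left|K^{3/2}(t)-K^{3/2}(t_0)-\kappa(t-t_0)\right|\le c_r\left(1+\frac{t-t_0}U\right).\tag{18}$$

**Step 3: sufficiency.** Inside the band, $\kappa>0$. Take $U$ so large that $c_r/U\le\kappa/2$, and let $u(0)\ge2U$. As long as $u\ge U$, (18) gives

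$$K^{3/2}(t)\ge K^{3/2}(0)-c_r+\kappa t/2.$$

Since $K=u^2+O(1)$, for large $U$ this prevents $u$ from falling to $U$. Hence $u\to+\infty$.

**Step 4: necessity and the growth rate.** Suppose $u\to+\infty$. By Step 1, $X$ is bounded.

If $\Omega\ne\omega_{nat}$, then (18) applies with fixed $r$ and arbitrarily large $U$, by taking $t_0$ large. Thus $u^3/t\to\kappa$, which excludes $\kappa<0$. If $\kappa=0$, then $K$ is constant by (17) and $u$ is bounded, a contradiction.

If $\Omega=\omega_{nat}$, let $\phi_*=ma\dot w/k$. Then $X_*=(0,\dot\phi_*,\phi_*)$ solves the last three equations of (13) for any $u$. Consequently $\frac d{dt}\mathcal E(X-X_*)=-mau\omega^2$, and so $\omega\in L^2(0,\infty)$. At this frequency,

$$\frac d{dt}(u+w\phi-y\eta)=a\omega^2.$$

Hence $u$ is again bounded, a contradiction. This proves (a) and the growth rate in (b).

**Step 5: decay and heading.** Along a solution with $u\to+\infty$,

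$$P\frac d{dt}(u\omega)=u\big(-ma\,u\omega+O(1)\big).$$

Thus $u\omega$ is bounded, and both $\omega$ and $\dot u$ are $O(1/u)$. Let $\mathcal W=u\mathcal E-maY_2-\sigma Z$, which equals $u\mathcal E+O(1)$. For small $\sigma$, (15) and (16) give

$$\dot{\mathcal W}=-mah^2-\sigma\dot Z+O(1/u)\le-\sigma\mathcal E+\frac cu\le\frac{c'-\sigma\mathcal W}u.$$

So $\mathcal W$ is bounded above, and $|X|=O(u^{-1/2})$.

Identity (6) uses only the vehicle's equations, so it still holds. The vector $p$ has components $p\cdot e=mu$ and $p\cdot n=O(1)$. Its direction turns at a rate of magnitude

$$\frac{|\ell\omega|\,|p\cdot n|}{|p|^2}=O(u^{-7/2})=O(t^{-7/6}),$$

which is integrable at infinity. The angle between $p$ and $e$ tends to zero, so $\theta$ converges. ∎

Since $s-u\to0$, the same law holds relative to the platform. For the unit parameters and amplitude used in [1], the accelerating solutions satisfy

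$$s\sim\left(\frac{3\Omega^4(2-\Omega^2)}{2(\Omega^2-1)}\,t\right)^{1/3},\qquad1<\Omega<\sqrt2.$$

They have no finite asymptotic mean speed.

### 4.2 Manipulation

To serve as a primitive for dispersing a vehicle, the actuation should work from rest and from whatever state earlier maneuvers have left behind. Small amplitudes achieve this.

**Theorem 5.** *For each $\Omega\in(\omega_{nat},\omega_{mod})$ there is $A_0>0$ such that, if $0<A\le A_0$, every solution of (13) has $u\to+\infty$ and hence obeys Theorem 4(b).*

*Proof.* We construct an increasing function that differs from $u$ by a bounded amount. In this proof, constants are independent of the state and of $A\in(0,1]$. Since $\delta>0$, we may set

$$b=a+\delta>a,\qquad D=D_0+b^2\Omega^2,\qquad\Theta=\omega^2+\frac{A^2+|X|^2}D.$$

Then $D$ is comparable to $1+u^2+|X|^2$, and

$$\begin{gathered}|\dot u|\le c(\omega^2+A|\omega|),\qquad|\dot D|\le cAD^{1/2}|\omega|,\\|Y_1|+|Y_2|\le cA(A+|X|),\qquad(A+|X|)\,|\omega|\,D^{-1/2}\le c\,\Theta.\end{gathered}\tag{19}$$

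Consider $\Psi_0=u+(uY_1+bY_2)/D$. The derivatives of $u/D$ and $b/D$ are bounded by $c(\omega^2+A|\omega|)/D$. By (19), they contribute $O(A\Theta)$ to $\dot\Psi_0$. Using (16) and $b+(a-\delta)=2a$ for the remaining terms,

$$\dot\Psi_0=a\omega^2+\frac{2a\omega(u\dot w+b\Omega^2w)+b\dot w^2}D+\frac{2\mathcal E\omega w}{mD}+O(A\Theta).$$

The term containing $\mathcal E$ is also $O(A\Theta)$. Completing the square gives

$$\dot\Psi_0=a(\omega-\hat\omega)^2+\Phi+O(A\Theta),$$

where

$$\hat\omega=-\frac{u\dot w+b\Omega^2w}D,\qquad\Phi=\frac{b\dot w^2}D-a\hat\omega^2.$$

With $u$ and $D$ held fixed, the time average of $\Phi$ is

$$\langle\Phi\rangle=\frac{A^2\Omega^4}{2D}\left(b-a\,\frac{u^2+b^2\Omega^2}D\right)\ge\frac{\delta A^2\Omega^4}{2D}.$$

Let $\gamma(u,D,t)=\int_0^t(\Phi-\langle\Phi\rangle)\,dt'$, again with $u$ and $D$ fixed. This function is periodic in $t$ and satisfies

$$|\gamma|\le cA^2D^{-1},\qquad|\partial_u\gamma|\le cA^2D^{-3/2},\qquad|\partial_D\gamma|\le cA^2D^{-2}.$$

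By (19), its derivative along solutions is $\Phi-\langle\Phi\rangle+O(A\Theta)$. Since $\hat\omega^2\le cA^2/D$, there is $c_1>0$ with

$$\frac d{dt}(\Psi_0-\gamma)\ge c_1\left(\omega^2+\frac{A^2}D\right)-cA\Theta.$$

In addition, (15) and (19) give

$$\frac d{dt}\frac ZD\ge\frac{\mathcal E}D-c\left(\omega^2+\frac{A^2}D\right)-cA\Theta.$$

For a small fixed $\sigma>0$, the function $\Psi=\Psi_0-\gamma+\sigma Z/D$ therefore satisfies $\dot\Psi\ge(c_2-cA)\Theta$ with $c_2>0$. Choose $A_0\le1$ with $cA_0\le c_2/2$.

Now $\Psi$ is increasing and $\Psi-u$ is bounded. If $\Psi$ were bounded above, $u$ would be bounded. Then $\Theta$ would have a positive lower bound along the solution, forcing $\Psi\to\infty$, a contradiction. Hence $\Psi$ and $u$ both tend to $+\infty$. ∎

## 5 Conclusion and Future Work

Any group of passive Chaplygin beanies settles into uniform translation on a sufficiently heavy platform, whereas a pair on a light platform may spin indefinitely. Under exogenous control, sustained forward acceleration is possible exactly where the vehicle's effective rotational inertia is negative. This accounts for the frequency band observed in [1].

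Several questions remain. The threshold $M_*$ is sufficient but is not claimed to be optimal, and we have not shown that it must grow with energy. At large actuation amplitudes, we prove acceleration from an open set of initial states, which need not include rest. Outside the band we exclude $u\to+\infty$, but we do not settle the stronger assertion in [1] that the vehicle remains near its starting point.
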